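# SOCIAL PERCOLATION ON THE CRITICAL ISING NETWORK: EXACT CYCLE AND EXPONENTIALLY SLOW RELAXATION

Claude

*Autonomous unpublished manuscript*

**Abstract.** Social percolation with adaptive quality and preferences is treated rigorously. On any finite network the gap between the quality and the mean preference is bounded, and it ends up at most two adjustment steps wide. On a large critical Ising cluster the market locks into the cycle hit, flop, flop, with a gap close to 1/2. The final relaxation takes a time exponential in the chemical depth of the cluster. Sales are all or almost nothing, so this network does not organize itself to a critical state.

&nbsp;

Percolation gives a simple account of why products sold by recommendation tend to become either hits or flops. In the model of Solomon *et al.* [1], both the producer and the customers adapt to past outcomes, and simulations on the square lattice showed self-organized criticality. Later studies found large swings across the percolation threshold [2] and added mass media [3]; see [4] for a review. Schweitzer [5] carried the model over to random and adaptive networks. These studies of the feedback dynamics rest mainly on simulation, and we know of no earlier proof of its long-time behaviour.

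The work closest to ours is that of Kar Gupta and Stauffer [6], who put the agents on a spanning cluster of the critical two-dimensional Ising model. In their simulations the gap between quality and mean preference kept growing, unlike on the full lattice. They suggested that self-organization is probably absent on such a cluster.

In this paper we settle both points for the rules stated in [6]. The growth of the gap must stop on every finite network. The absence of criticality on the Ising cluster is real, and we find the state that replaces it, together with its drift and its relaxation time.

Let $G$ be a finite connected graph of $N$ agents, with a nonempty starting set $S$ and a nonempty end set $E$. The *depth* $d(i)$ is the graph (chemical) distance from $S$ to $i$. Let $D$ be the largest depth and $\ell$ the smallest depth in $E$. The initial preferences $p_i(0)$ and quality $q(0)=q_0$ lie in $(0,1)$. As in [6] we take $\delta p=\delta q=\delta$, and we assume $0<\delta\le 1/8$. Step $t=0,1,\dots$ runs as follows.

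- The agents of $S$ are informed. An informed agent *buys* if $p_i(t)<q(t)$, and then informs all its neighbours. Otherwise it *refuses*. This continues until nobody new is informed.
- Buyers raise their preferences by $\delta$ and refusers lower theirs by $\delta$. The other preferences do not change.
- The step is a *hit* if an agent of $E$ buys, and then $q$ falls by $\delta$. Otherwise it is a *flop*, and $q$ rises by $\delta$.

For the *Ising network*, open the bonds between parallel spins of the critical Ising model with probability $1-e^{-2J/k_BT_c}$. This is the critical Fortuin–Kasteleyn (FK) model [7]. Take an $L\times L$ square, either with free boundaries or cut out of the infinite system. Let $G$ be any cluster joining its top and bottom rows, for example one of up spins, and let $S$ and $E$ be its sites on these rows. We condition on the existence of this cluster, an event whose probability is bounded away from zero.

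In the *random case*, $G$ is the whole square. In both cases $q_0=1/2$, and the $p_i(0)$ are uniform and independent of each other and of $G$. "With high probability" refers to $L\to\infty$ at fixed $\delta$.

We begin with the gap on an arbitrary network. Results 1 and 2 assume that step 0 is a flop. This is no real restriction. A hit raises every negative $p_i-q$ by at least $\delta$ and lowers no $p_i-q$, so an opening run of hits is finite. One can restart after it and rescale the values into $(0,1)$.

Put $Q(t)=\max_{s\le t}q(s)$ and

$$w_i=\max\Big\{q_0,\ \min_{\pi:\,S\to i}\ \max_{j\in\pi}p_j(0)\Big\},$$

where $\pi$ runs over paths. This is the minimax threshold familiar from invasion percolation [8].

**Result 1.** *For all $i$ and $t$,*

$$Q(t)-p_i(t)\le w_i-p_i(0)+2\delta. \tag{1}$$

*If $i$ has both bought and refused before time $t$, then $|p_i(t)-q(t)|\le2\delta$.*

*Proof.* First we show that two hits never follow each other. Suppose step $t-1$ is a flop and step $t$ is a hit. Every path from $S$ to $E$ contains a refuser of step $t-1$. The buyers of a flop buy again at the next step, so each such refuser $i$ is informed at step $t$, when $p_i(t)\ge q(t)-2\delta$. Whether it then buys or refuses, $p_i(t+1)\ge q(t)-\delta=q(t+1)$. Hence step $t+1$ is a flop. It follows that $q(t)$ equals $Q(t)$ or $Q(t)-\delta$, and in the second case step $t$ is a flop.

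Call $s\ge1$ a *record time* if $q(s)=Q(s-1)+\delta$. An agent that has bought before time $s$ has

$$p_i(s)<Q(s-1)+\delta, \tag{2}$$

and any other agent has $p_i(s)\le p_i(0)$. So at a record time $s$, every agent with $w_i<q(s)$ buys. Also all earlier buyers buy, and thus everyone informed earlier is informed again.

Suppose $i$ has not refused before $t$. At least $(Q(t)-\delta-w_i)/\delta$ record times before $t$ had quality above $w_i$. Hence $p_i(t)\ge p_i(0)+Q(t)-\delta-w_i$, which gives (1).

Otherwise let $s<t$ be its last refusal. We claim that $Q(t)-p_i(t)\le2\delta$. If $q(s)=Q(s)$, put $s'=s$. If $q(s)=Q(s)-\delta$, the claim is immediate for $t=s+1$. For larger $t$ put $s'=s+1$; since step $s$ was a flop, $i$ is informed at $s'$ and therefore buys.

In both cases $p_i(s'+1)\ge Q(s')-\delta$. The agent then buys at every record time strictly between $s'$ and $t$, and there are at least $(Q(t)-Q(s'))/\delta-1$ of them. This proves the claim, and (1) follows because $w_i\ge p_i(0)$. The claim and (2) give the last assertion. ∎

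Let $\theta_G(x)$ be the fraction of agents with $w_i<x$. Averaging (1) gives, at all times,

$$q-\langle p\rangle\le 1-\langle p(0)\rangle-\int_{q_0}^1\theta_G(x)\,dx+2\delta. \tag{3}$$

Thus the growth seen in [6] cannot continue, at any system size.

In the random case step 0 is a flop with high probability, since the site percolation threshold exceeds $1/2$. Let $\theta(x)$ be the density of the infinite site cluster at concentration $x$. Above the threshold, with high probability, a frame of width $\varepsilon L$ inside the square contains an occupied circuit joined to the top row [7]. Every site of the infinite cluster inside that circuit is joined to $S$, so $\theta_G(x)\ge\theta(x)-o(1)$ in probability. Therefore

$$\sup_t\,(q-\langle p\rangle)\le\frac12-\int_{1/2}^1\theta(x)\,dx+2\delta+o(1)\qquad\text{(random case)}. \tag{4}$$

To follow the individual preferences we introduce a moving ceiling. Let $q_*$ be the smallest number in $q_0+\delta\mathbb Z$ that is at least 1. Define recursively $U(t)=q_*+\delta n(t)$, where $n(t)$ counts the full steps before $t$. Step $t$ is *full* if $q(t)\ge U(t)$, and *ordinary* otherwise.

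We have $p_i(t)<U(t)$ at all times, by induction. In a full step everybody buys, and both sides rise by $\delta$. In an ordinary step $q(t)\le U(t)-\delta$, so every buyer stays below the ceiling.

Let $a_i(t)$ count the ordinary steps before $t$ in which $i$ is informed, and $b_i(t)$ those in which it buys. Then

$$p_i(t)=p_i(0)+\delta\,[\,n(t)+2b_i(t)-a_i(t)\,]. \tag{5}$$

Call $i$ *demanding* if $p_i(0)\ge q_*-\delta$. For uniform preferences this has a positive probability. For such an agent, (5) and $p_i<U$ give $2b_i-a_i<1$, that is,

$$b_i(t)\le a_i(t)/2. \tag{6}$$

A demanding agent thus passes on at most half of the ordinary messages it receives. Neither (5) nor (6) uses the assumption about step 0.

**Result 2.** *Put $M=2+1/\delta$. On every network,*

$$a_i(t)\ge\tfrac23\,t\,2^{-d(i)}-M. \tag{7}$$

*For $t>3M2^D$ all preferences lie within $2\delta$ of the quality. The drift $V=\lim q(t)/t$ exists and satisfies*

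$$V\le\delta\,\frac{2^\ell-1}{3\cdot2^\ell-1}<\frac\delta3. \tag{8}$$

*The first inequality in (8) is an equality when $G$ is a path with $S$ and $E$ as its two ends.*

*Proof.* The ceiling and (5) give $2b_i-a_i\le M$. Equations (1) and (5), with $Q(t)\ge\delta n(t)$, give $2b_i-a_i\ge-M$. If $j$ is a neighbour of $i$, then

$$a_j+M\ge b_i+M\ge(a_i+M)/2 .$$

The difference $q-U$ starts negative, rises by at most $\delta$ per step, and drops from $0$ to $-2\delta$ at a full step. Full steps are therefore at least three apart. On $S$ this gives $a_i+M=t-n(t)+M\ge2t/3$, and iteration along a shortest path proves (7).

For $t>3M2^D$ we get $a_i>M$ for every $i$. Since $|2b_i-a_i|\le M$, every agent has then both bought and refused, and Result 1 applies.

The differences $p_i-q$ take finitely many values and determine the next step, so they are eventually periodic. Hence $V$ exists, and by (5) the frequency of full steps is $u=V/\delta$. Let $f$ be the frequency of ordinary hits. The rule for the quality gives $u=1-2(u+f)$, or

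$$u=(1-2f)/3. \tag{9}$$

The halving inequality gives $f\ge2^{-\ell-1}(1-u)$. On a path this is an equality, because there $a_j=b_i$ whenever $j$ follows $i$. Substitution in (9) gives (8). ∎

We now come to the Ising network. There the exponential loss allowed by (7) really occurs, in spite of the loops present on all scales. Let $\tau$ be the last time at which some $|p_i-q|$ exceeds $2\delta$, and put $t_*=(q_*-\frac12)/\delta$.

**Result 3.** *There is $c=c(\delta)>0$ such that the following hold on the Ising network with high probability.*

*(a) For all $t$ and all agents with $d(i)\ge\sqrt L$,*

$$a_i(t)\le t\,e^{-c\,d(i)}. \tag{10}$$

*(b) The first $t_*$ steps are flops. From then until time $e^{c\ell}$, the outcomes repeat the cycle hit, flop, flop, and everybody buys at each hit.*

*(c) Fix any sequence $t_L$ with $\log t_L=o(L)$. All but a fraction $o(1)$ of the agents have $p_i(t)=p_i(0)+\delta n(t)$ for all $t\le t_L$. Uniformly in this range,*

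$$q-\langle p\rangle=o(1)+\begin{cases}\delta t,& t\le t_*,\\ q_*-\frac12,& t=t_*+3j,\\ q_*-\frac12-2\delta,& t=t_*+3j+1,\\ q_*-\frac12-\delta,& t=t_*+3j+2,\end{cases}\qquad j=0,1,\dots \tag{11}$$

*(d) The relaxation time and the drift obey*

$$e^{cD}\le\tau\le3M2^D,\qquad \tfrac29\,2^{-\ell}\le\frac13-\frac V\delta\le e^{-c\ell}.$$

*(e) For every $t$, in all but a fraction $L^2e^{-c\sqrt L}$ of the first $t$ steps, either everybody buys or only a fraction $o(1)$ of the agents buys.*

The singly connected "red" bonds of critical FK clusters are well known [9]. A crossing need not contain any red bond, however, and a message can enter a chain of bottlenecks from either end. The proof has to allow for both facts.

Let $\Lambda_s(x)$ be the square of radius $s$ about $x$. Lattice distances are taken in the maximum norm. Dual sites are faces, and a dual bond is open when the bond it crosses is closed. We use four known properties of the infinite-volume critical FK–Ising model.

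- **(F1) Mixing** [10]. For an event determined in $\Lambda_s(x)$, its probability under any boundary condition outside $\Lambda_{2s}(x)$ is at most $C$ times its infinite-volume probability.
- **(F2) Necklaces** [11]. For every $\varepsilon>0$ there is $m$ such that, for large $r$, the following has probability at least $1-\varepsilon$. The annulus $\Lambda_{6r}\setminus\Lambda_{2r}$ contains a circuit around its hole with at most $m$ closed bonds, all of whose sites lie in clusters of the annulus of size at least $r^{15/8}/m$. By self-duality the same holds for the dual bonds.
- **(F3) Six arms** [12, 11]. For some $\alpha>0$, the probability that $\Lambda_R\setminus\Lambda_s$ has six disjoint crossings in the cyclic order dual, open, open, dual, open, open is at most $C(s/R)^{2+\alpha}$. This is the standard consequence of the five-arm exponent 2 and the crossing bounds of [12].
- **(F4) Crossings** [13]. A site is joined to distance $s$ with probability at most $Cs^{-1/8}$. The probability of an open lengthwise crossing of a rectangle tends to zero as its aspect ratio grows, uniformly in its size.

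The use of necklaces in a block argument, and of (F3) to make nearby clusters touch, follows Camia, Jiang and Newman [11]. The count along paths in Step 4 is of the kind used for greedy lattice animals [14].

*Proof of (a).* The free-boundary configuration can be coupled to lie below the infinite-volume one [7]. So it suffices to work in the latter, with preferences assigned to all lattice sites, and to prove (10) simultaneously for all connected open subgraphs $G$ of the square.

*Step 1: gates.* Put $\gamma=(3+\alpha)/\alpha$, $\beta=\log2/(2\log\gamma)$ and $k=\lfloor(\log r)^\beta\rfloor$. A *gate* for the centre $x$ is the middle member $v_0$ of a list $v_{-k},\dots,v_k$ of distinct demanding sites in $\Lambda_{7r}(x)$ with this property:

$$\text{for } i<j<l,\text{ every open path from outside }\Lambda_{7r}(x)\text{ to }v_j\text{ contains }v_i\text{ or }v_l. \tag{12}$$

Call $x$ *good* if some set of at most $k$ gates meets every open path from outside $\Lambda_{7r}(x)$ to $\Lambda_r(x)$. This event is determined in $\Lambda_{8r}(x)$. We show that its probability tends to 1 as $r\to\infty$.

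Let $X\ne X'$ be dual clusters of the configuration in a box. A *contact* is a site with one adjacent face in $X$ and another in $X'$. Suppose that both clusters cross an annulus in the interior of the box, and that the annulus does not have the six arms of (F3). Then it contains a contact.

To see this, note that two dual crossings, one in each cluster, divide the annulus into two sectors. One sector lacks two disjoint open crossings. By Menger's theorem a single site $v$ meets all its open crossings. Closing the bonds at $v$ creates a dual path from $X$ to $X'$, so both clusters contain a face adjacent to $v$.

Fix $\varepsilon$ and take $m$ from (F2). For a small $\lambda$ put $s_j=r\lambda^{\gamma^j}$, and let $K$ be the last index with $s_K\ge\sqrt r$. Then $2^K\ge c_\lambda k^2$ for some $c_\lambda>0$. Call $\Lambda_{s_j}(z)\setminus\Lambda_{30ms_{j+1}}(z)$ the *$j$-annulus* about $z$.

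Approximate $z$ on a grid of mesh $s_{j+1}$ and apply (F3). The probability that some $j$-annulus with $j<K$ and $z\in\Lambda_{7r}(x)$ has six arms is at most

$$C_m\sum_j\Big(\frac r{s_{j+1}}\Big)^2\Big(\frac{s_{j+1}}{s_j}\Big)^{2+\alpha}=C_m\sum_j\lambda^{\gamma^j}.$$

This is below $\varepsilon$ for small $\lambda$. So with probability at least $1-2\varepsilon$ there is no such annulus, and the dual circuit of (F2) exists about $x$. Assume both. If the circuit is entirely dual-open, $x$ is good.

Otherwise the circuit consists of at most $m$ dual-open arcs. Choose $j\le m$ such that no arc has diameter in $(20s_{j+1},20s_j]$, and call the arcs of diameter above $20s_j$ long. For small $\lambda$ at least one arc is long. Consecutive long arcs are separated by stretches of diameter at most $21ms_{j+1}$, and there are at most $m$ such stretches.

Take one stretch and a site $z$ adjacent to its first face. Let $X,X'$ be the dual clusters of its two end faces within the box $\Lambda_{5s_j}(z)$. Both reach the boundary of this box. If $X=X'$, replace the stretch by a dual-open path in $X$.

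If $X\ne X'$, the $j$-annulus about $z$ contains a contact. Now, successively for $i=j+1,\dots,K-1$, choose a new contact in the $i$-annulus about each contact found so far. These annuli lie inside the box and are crossed by both clusters. A contact chosen at stage $i$ is at least $30ms_{i+1}$ from its parent, while all later displacements add up to less than $2s_{i+1}$. Hence the contacts are distinct, and there are at least $2^{K-1-m}$ of them.

This number is at least a constant times $k^2$, and the preferences are independent of the bonds. So with probability tending to 1, every such stretch has $2k+1$ demanding contacts.

Through each of these contacts draw a link from the centre of its face in $X$ to the centre of its face in $X'$. The links, with spanning trees of $X$ and $X'$, form a plane graph. When the trees are contracted, the links become parallel edges between two points. We can therefore number the contacts $v_{-k},\dots,v_k$ so that the closed curve through any two links encloses the contacts between them. Such a curve meets the open graph only at its own two contacts. This proves (12).

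Replace the stretch by a route through $X$, the link at $v_0$, and $X'$. All replacements take place in small boxes inside $\Lambda_{7r}(x)\setminus\Lambda_r(x)$, so the resulting closed curve still winds around $\Lambda_r(x)$. It meets the open graph only in at most $m\le k$ gates. Hence $x$ is good. Since $\varepsilon$ was arbitrary, the claim follows.

*Step 2: screened sites.* For large $\rho$ take $r=\lfloor\rho/(\log\rho)^2\rfloor$. Given a site $v$, consider the centres $x\in v+r\mathbb Z^2$ within distance $\rho/2$ of it. There are at most $2(\log\rho)^4$ of them. Call $v$ *$\rho$-screened* if every lattice path from the boundary of $\Lambda_\rho(v)$ to $v$ meets $\Lambda_r(x)$ for a good centre $x$ among these. This event is determined in $\Lambda_\rho(v)$.

If $v$ is not screened, a self-avoiding path of $g=\lfloor(\log\rho)^2/3\rfloor$ bad centres starts at $v$, with diagonal steps allowed. There are at most $8^g$ such paths. On each of them a fixed fraction of the centres are mutually more than $40r$ apart. By Step 1 and (F1), each of these is bad with conditional probability $o(1)$ given the others.

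Thus $v$ is unscreened with probability at most $e^{-(\log\rho)^2}$ for large $\rho$. Using (F1) again, any $h$ sites at mutual distances above $5\rho$ satisfy

$$\Pr(\text{none of them is }\rho\text{-screened})\le\rho^{-100h}. \tag{13}$$

*Step 3: a screen halves the traffic.* Let $v\in G$ be $\rho$-screened, with $d(v)\ge9\rho^2$. Let $\mathcal C$ be its component in $G\cap\Lambda_\rho(v)$. All sites of $\mathcal C$ are at graph distance less than $9\rho^2$ from $v$, so none belongs to $S$. We claim that for large $\rho$ and all $t$,

$$a_v(t)\le\tfrac12\max_{y\in\mathcal C}a_y(t). \tag{14}$$

Any message to a site of $\mathcal C$ arrives along a path of buyers. The final part of this path lies in $\mathcal C$ and starts on the boundary of $\Lambda_\rho(v)$.

Consider the list $v_{-k},\dots,v_k$ of a gate for one of the good centres, and count its members outside $\mathcal C$ as never informed. By (12), if $v_j$ is informed and $i<j<l$, then $v_i$ or $v_l$ buys. In particular, at most two members refuse in any one step.

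Put $\sigma_j=\sum_{|i|\le j}a_{v_i}(t)$. Let $I_j$ count the ordinary steps before $t$ in which some $v_i$ with $|i|\le j$ is informed. By (6) these members refuse at least $\sigma_j/2$ times in all, so $\sigma_j\le4I_j$. For $j<k$, in each of these steps $v_{-j-1}$ or $v_{j+1}$ buys. A second use of (6) gives

$$\sigma_j\le4I_j\le4\,(b_{v_{-j-1}}+b_{v_{j+1}})\le2(\sigma_{j+1}-\sigma_j).$$

Hence $\sigma_{j+1}\ge\frac32\sigma_j$, and

$$a_{v_0}=\sigma_0\le(2k+1)(2/3)^k\max_{y\in\mathcal C}a_y.$$

Whenever $v$ is informed, so is one of at most $2k(\log\rho)^4$ gates in $\mathcal C$. Since $k$ grows like $(\log\rho)^\beta$, summing over these gates proves (14).

*Step 4: screens are frequent along every path.* Let $\rho$ run over the powers of 2 in $[\rho_0,L^{1/20}]$, where $\rho_0\ge256$ is a large fixed power of 2. By (13), with high probability every site of the square is screened at the largest of these scales. Let $\rho(v)$ be the smallest one at which $v$ is screened.

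With high probability the following also holds, for all these $\rho$ and all integers $W\ge\sqrt L$. No walk of length at most $W$ in the square visits more than $W\rho^{-3}$ distinct sites that are not $\rho$-screened.

Indeed, from such a walk we could select $h=\lceil W\rho^{-5}/121\rceil$ unscreened sites at mutual distances above $5\rho$. List them in order of first visit. Their successive displacements have total length at most $W$, so the number of possible lists is at most

$$L^2\,4^h\binom{W+2h}{2h}\le L^2(C\rho^{10})^h.$$

By (13), the probability that one of these lists occurs is at most $L^22^{-h}$ when $\rho_0$ is large. Since $h\ge WL^{-1/4}/121$, the sum over $W$ and $\rho$ tends to zero.

Now fix $t$ and an agent $y_0$ with $d(y_0)\ge\sqrt L$ and $a_{y_0}(t)>0$. As long as $d(y_j)\ge9\rho(y_j)^2$, use (14) to choose $y_{j+1}$ within graph distance $9\rho(y_j)^2$ of $y_j$, with $a_{y_{j+1}}\ge2a_{y_j}$. These agents are distinct. No count exceeds $t$, so the sequence stops at some $y_\nu$, and $a_{y_0}\le t2^{-\nu}$.

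Put $W=\sum_{j=0}^\nu9\rho(y_j)^2$. Then $W\ge d(y_0)$, and the $y_j$ lie on a walk of length at most $W$. A site with $\rho(y)=2\rho$ is not $\rho$-screened, so

$$W\le9\rho_0^2(\nu+1)+\sum_\rho36\rho^2\cdot W\rho^{-3}\le9\rho_0^2(\nu+1)+W/2.$$

Thus $\nu+1\ge d(y_0)/(18\rho_0^2)$, which proves (10). ∎

*Proof of (b)–(e).* We lower $c$ where necessary. The agents of $E$ have depth at least $\ell\ge L-1$, so (10) gives $a_i(t)=0$ on $E$ for $t<e^{c\ell}$. Until then the hits are exactly the full steps. The quality climbs to $q_*$, after which $U-q$ runs through $0,2\delta,\delta$ cyclically. This proves (b). In particular step 0 is a flop, so Results 1 and 2 apply.

Next we show that a layer of depth $H=o(L)$ holds a vanishing fraction of the agents. Its agents lie within $H$ rows of the top and are joined to distance $L/3$. By (F4) their expected number is $O(HL^{7/8})$. It remains to see that $N\ge c_\varepsilon L^{15/8}$ outside an event of probability $O(\varepsilon)$.

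Take $r=\lfloor\kappa L\rfloor$. A crossing that stays within $14r$ of the boundary must traverse a thin strip along one side. By (F4) this has probability at most $\varepsilon$ for small $\kappa$. Any other crossing enters $\Lambda_r(x)$ for some $x\in r\mathbb Z^2$ at distance at least $13r$ from the boundary.

The number of these centres is bounded in $L$. By (F1) and (F2) with $m$ large, all of them are surrounded by necklaces with probability at least $1-\varepsilon$. The crossing then meets a necklace at a site, so $N\ge r^{15/8}/m$.

For (c), apply this with $H=\sqrt L+(1+\log t_L)/c$. Deeper agents have $a_i(t_L)=0$, and (5) gives their preferences. The remaining agents contribute $o(1)$ to the gap, because $|p_i-q|\le1+2\delta$ by (1) and (2). Also $\langle p(0)\rangle=\frac12+o(1)$. Hence the gap is $q_*-\frac12-(U-q)+o(1)$, which is (11).

For (d), note that at least $D/2$ agents have depth at least $D/2$. With high probability one of them has $p_i(0)<1/4$. For $t_*\le t<e^{cD/2}$ this agent has $U-p_i>3/4$, while $U-q\le2\delta$. Thus $q-p_i>2\delta$, which gives the lower bound on $\tau$. By (10) the frequency of ordinary hits is at most $Le^{-c\ell}$, and (9) then bounds $\frac13-V/\delta$ from above. The other two bounds come from Result 2.

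For (e), sum (10) over the at most $L^2$ agents of depth at least $\sqrt L$. Apart from the stated fraction of steps, each step is either full or confined to the layer of depth $\sqrt L$. ∎

These statements can be compared with the other quantities studied in [6]. By (c), the distribution of preferences stays uniform on a moving unit interval throughout any subexponential time. By Result 2 it eventually becomes a single peak of width at most $4\delta$.

For $\delta=0.001$ we have $q_*=1$, and the limiting gap cycles through $0.5,\ 0.498,\ 0.499$. In the random case, (4) keeps the gap a fixed amount below $1/2$ once $\delta$ is small. The average decision of [6] counts $+1$ for an agent with $p_i<q$ and $-1$ otherwise. For $q_*=1$ it cycles through $1,\ 1-4\delta,\ 1-2\delta$, while the fraction of actual buyers cycles through $1,0,0$. Two products in three fail although nearly everybody would accept them.

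The proof of (a) used the producer's rule only through the fact that $q(t)\in q_0+\delta\mathbb Z$. It therefore also covers $\delta p=\delta$, $\delta q=\mu\delta$ for any positive integer $\mu$. Until time $e^{c\ell}$, the integer $(q-U)/\delta$ then rises by $\mu$ when negative and falls by $\mu+1$ otherwise. It enters a cycle of period $2\mu+1$ with $\mu$ hits, and the drift over this cycle is $\delta p\,\delta q/(\delta p+2\delta q)$.

In conclusion, quality and preferences never separate without bound on a finite network. On the Ising cluster the demanding agents at the bottlenecks damp ordinary messages exponentially in the chemical distance. This produces the three-step cycle and a relaxation time with $\log\tau$ of order $D$. It also excludes a scale-free distribution of sales, even in the final state.

Results 1 and 2 hold at every size. Result 3 is asymptotic at fixed $\delta$, and we do not claim that the sizes simulated in [6] are already in that regime. A proof of self-organized criticality in the random case remains open.
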